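\documentclass[reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\overset{{\rm P}}{\longrightarrow}}
\newcommand{\td}{\overset{{\rm d}}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[All intermediate levels of the nested occupancy scheme]{Fluctuations at all intermediate levels of the nested occupancy scheme generated by stick-breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_n(j)$ be the number of boxes of level $j$ occupied by $n$ balls in the nested occupancy scheme whose random environment comes from stick-breaking with factor $W$. For general $W$, a central limit theorem for $K_n(j_n)$ was known when $j_n=o((\log n)^{1/2})$, $\log W$ has finite variance and $\log(1-W)$ has finite mean. We prove a functional central limit theorem on the whole intermediate range $j_n\to\infty$, $j_n=o(\log n)$, with no condition on $\log(1-W)$, together with its stable counterpart. We show that $K_n(j_n)$ is asymptotically normal along every intermediate sequence if and only if $\log W$ is attracted to a normal law, and that normality is lost at the levels $a\log n$ for all small $a>0$. We also prove the conjecture of Iksanov, Marynych and Samoilenko on the phase transitions in the law of large numbers, and we identify its constants.
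\end{abstract}

\maketitle

\section{Introduction}

In a nested occupancy scheme the same balls are distributed over a sequence of finer and finer random partitions of a unit mass. The scheme goes back to Bertoin \cite{Bertoin}, and each of its levels is an infinite occupancy scheme in the sense of Karlin \cite{Karlin} with random probabilities. We consider the following version.

Let $W,W_1,W_2,\ldots$ be independent and identically distributed random variables with values in $(0,1)$. They define the \emph{stick-breaking} probabilities
\begin{equation}\label{stick}
P_r:=W_1\cdots W_{r-1}(1-W_r),\quad r\in\N .
\end{equation}
The boxes are the finite words $v$ over the alphabet $\N$, and the level of a box is its length $|v|$. Attach to every box $v$ an independent copy $(P_r(v))_{r\in\N}$ of \eqref{stick}, and put $P(\varnothing):=1$ and $P(vr):=P(v)P_r(v)$. Let $\mathcal F_m$ be the $\sigma$-algebra generated by $(P(v))_{|v|\le m}$, and let $\mathcal F$ be generated by all the $P(v)$. Given $\mathcal F$, each of $n$ balls starts at $\varnothing$ and descends independently of the others, moving from $v$ to $vr$ with probability $P_r(v)$. We write $K_n(j)$ for the number of boxes of level $j$ visited by at least one ball. The first level is the Bernoulli sieve, see \cite{Gnedin, AIM}.

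The behavior of $K_n(j)$ depends on the size of $j$ relative to $\log n$. For fixed $j$ its fluctuations are produced by the first level \cite{GI}. For $j$ of order $\log n$ the whole tree contributes, through the limit of the Biggins martingale \cite{Bertoin, IM}. These two regimes are known as root dominance and boundary dominance. Between them lie the \emph{intermediate} sequences of levels, those with $j_n\to\infty$ and $j_n=o(\log n)$.

Buraczewski, Dovgay and Iksanov \cite{BDI} proved a finite-dimensional central limit theorem at all intermediate levels when $W$ is uniform; see \cite{IK} for an earlier analogue for random recursive trees. For general $W$ they reached $j_n=o((\log n)^{1/3})$, and they left the levels beyond $(\log n)^{1/2}$ without a conjecture. Iksanov, Marynych and Samoilenko \cite{IMS} extended the theorem to $j_n=o((\log n)^{1/2})$, assuming that $\Var(\log W)\in(0,\infty)$ and $\E|\log(1-W)|<\infty$. To our knowledge this is the best range obtained so far. They also conjectured that the first-order asymptotics of $K_n(j_n)$ changes at each of the scales $(\log n)^{1-1/r}$, $r\ge2$. Subsequent work has gone in two directions. Stable limits for the underlying branching random walk were found in \cite{IMR}, and the case $\E|\log W|=\infty$ was treated in \cite{BI}, in both cases for levels below a fractional power of $\log n$. Expectations were studied in \cite{BIMR} and \cite{BIM}. The latter paper uses an exponential change of measure to obtain, under a smoothness condition, an asymptotic formula for convolution powers which covers all intermediate levels and displays the conjectured scales.

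In this paper we show that root dominance holds on the entire intermediate range. The convergence is functional, and nothing is assumed about $\log(1-W)$. We determine exactly which $W$ give Gaussian fluctuations throughout this range, and we prove the conjecture of \cite{IMS}.

Beyond $(\log n)^{1/2}$ the mean of $K_n(j)$ is in general no longer equivalent to $(\log n)^j/(j!(\E|\log W|)^j)$, and the approach of \cite{BDI, IMS} depends on that equivalence. We work only with ratios of means, which we control by the change of measure of \cite{BIM}. We also use the fact that throwing balls smooths the counting function of the boxes. As a result the contribution of each generation is bounded by an integral that is common to a whole dyadic block of levels, and this yields estimates uniform in the level.

\section{Main results}

The symbol $\Rightarrow$ stands for weak convergence in the Skorokhod space $D[0,\infty)$ with the $J_1$-topology, unless another space or topology is named. Put
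\[
\mu:=\E|\log W|,\qquad \rho_j(x):=\#\{v:|v|=j,\ P(v)\ge 1/x\}.
\]
A ratio with zero denominator is read as $1$. In the limit theorems below this does not occur for bounded $u$ and large $n$.

\begin{thm}\label{thm:gauss}
Assume that $\sigma^2:=\Var(\log W)\in(0,\infty)$. Let $(j_n)$ be any sequence of positive numbers with $j_n\to\infty$ and $j_n=o(\log n)$. Then, as $n\to\infty$,
\begin{equation}\label{eq:gauss}
\bigg(\Big(\frac{\mu\log n}{\sigma^2j_n}\Big)^{1/2}\Big(\frac{K_n(\lfloor j_nu\rfloor)}{\E\rho_{\lfloor j_nu\rfloor}(n)}-1\Big)\bigg)_{u\ge0}
\ \Rightarrow\ \bigg(u\int_{[0,\infty)}e^{-uy}\,\dd B(y)\bigg)_{u\ge0},
\end{equation}
where $B$ is a standard Brownian motion and the limit equals $0$ at $u=0$.
\end{thm}

Theorem \ref{thm:gauss} is a special case of the next result. Let $S_i$ be the sum of $i$ independent copies of $|\log W|$. For $\alpha\in(1,2]$ consider the condition
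\begin{equation}\label{DA}
\mu<\infty\quad\text{and}\quad \frac{\mu i-S_i}{c(i)}\ \td\ \mathcal S(1),\quad i\to\infty,
\end{equation}
where $c$ is a positive function and $\mathcal S$ is a nondegenerate centered $\alpha$-stable L\'evy process. It holds, for suitable $c$ and $\mathcal S$, precisely when $|\log W|$ is nondegenerate and lies in the domain of attraction of an $\alpha$-stable law. The function $c$ can and will be taken nondecreasing and positive on $[0,\infty)$ and regularly varying of index $1/\alpha$. It satisfies $\liminf_{x\to\infty}x^{-1/2}c(x)>0$. Put $Z(0):=0$ and
\[
Z(u):=u\int_{[0,\infty)}e^{-uy}\,\dd\mathcal S(y)=u^2\int_0^\infty e^{-uy}\mathcal S(y)\,\dd y,\quad u>0 .
\]
Since $\mathcal S(y)=o(y)$ a.s.\ as $y\to\infty$, the process $Z$ is a.s.\ continuous on $[0,\infty)$.

\begin{thm}\label{thm:stable}
Assume \eqref{DA}. Let $j_n\to\infty$ and $j_n=o(\log n)$, and put $x_n:=(\log n)/j_n$. Then
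\[
\bigg(\frac{\mu^{1/\alpha}x_n}{c(x_n)}\Big(\frac{K_n(\lfloor j_nu\rfloor)}{\E\rho_{\lfloor j_nu\rfloor}(n)}-1\Big)\bigg)_{u\ge0}\ \Rightarrow\ (Z(u))_{u\ge0},\quad n\to\infty .
\]
The same is true with $\rho_{\lfloor j_nu\rfloor}(n)$ in place of $K_n(\lfloor j_nu\rfloor)$.
\end{thm}

The assertion about $\rho$ extends the main theorem of \cite{IMR}, where finite-dimensional convergence was proved under a tail condition on $|\log(1-W)|$ and for a range contained in $j_n=o((\log n)^{(\alpha-1)/2})$.

Call a sequence $(X_n)$ \emph{asymptotically normal} if $(X_n-a_n)/b_n$ converges in distribution to a standard normal variable for some $a_n\in\R$ and $b_n>0$. The following theorem has no moment assumptions. It shows that, for Gaussian limits, neither the hypothesis nor the range in Theorem \ref{thm:stable} can be improved.

\begin{thm}\label{thm:sharp}
Let $W$ be nondegenerate.
\begin{itemize}
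\item[(a)] The sequence $(K_n(j_n))$ is asymptotically normal for every intermediate sequence of integers $(j_n)$ if and only if $\log W$ belongs to the domain of attraction of a normal law.
\item[(b)] If $0<a<(\E\sum_{r\ge1}P_r|\log P_r|)^{-1}$, then $(K_n(\lfloor a\log n\rfloor))$ is not asymptotically normal.
\end{itemize}
\end{thm}

Part (b) is close to Theorem 1 of \cite{Bertoin} and is included for completeness. Our last result describes the centering. Put
\[
\varphi(\theta):=\E\sum_{r\ge1}P_r^\theta=\frac{\E(1-W)^\theta}{1-\E W^\theta},\quad\theta>0 .
\]

\begin{prop}\label{prop:lln}
Assume that $\mu<\infty$, and let $j_n=o(\log n)$ be positive integers.
\begin{itemize}
\item[(a)] As $n\to\infty$, $K_n(j_n)/\E\rho_{j_n}(n)\to1$ in $L^1$, and
\[
\E\rho_{j_n}(n)\sim\frac{(j_n/e)^{j_n}}{j_n!}\,\min_{\theta>0}\,n^\theta\varphi(\theta)^{j_n}.
\]
\item[(b)] Let $r\ge2$ be an integer such that $\E|\log W|^r<\infty$ and $\E|\log(1-W)|^{r-1}<\infty$. Let $p$ be the polynomial of degree at most $r-1$ with $\log(\mu\theta\varphi(\theta))=p(\theta)+o(\theta^{r-1})$ as $\theta\to0+$, and put
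\[
\gamma_k:=-\frac{1}{k(k-1)}\,[\theta^{k-1}]\,(1-\theta p'(\theta))^k,\quad 2\le k\le r,
\]
where $[\theta^{k-1}]$ extracts the coefficient of $\theta^{k-1}$. If $j_n=O((\log n)^{1-1/r})$, then
\[
\exp\Big(-\sum_{k=2}^r\frac{\gamma_kj_n^k}{(\log n)^{k-1}}\Big)\frac{j_n!\,\mu^{j_n}K_n(j_n)}{(\log n)^{j_n}}\ \to\ 1\quad\text{in }L^1 .
\]
\end{itemize}
\end{prop}

\begin{rem}
For $j_n=o((\log n)^{1-1/r})$ the term $k=r$ disappears, and part (b) gives the conjecture stated in the introduction of \cite{IMS}. The first constant is $\gamma_2=\E(\log W)^2/(2\mu)-\E|\log(1-W)|$. Expansions of this shape for convolution powers were obtained in \cite{BIM} under additional regularity. The case $r=2$ shows that, under the assumptions of \cite{IMS}, $\E\rho_k(n)\sim(\log n)^k/(k!\mu^k)$ for $k=o((\log n)^{1/2})$. Dividing \eqref{eq:gauss} by $u$ therefore recovers the main theorem of \cite{IMS}. We do not identify limit laws when $|\log W|$ is attracted to a stable law of index $\alpha\le1$.
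\end{rem}

\section{Limit theorems for a branching random walk}\label{sec:brw}

Following \cite{BDI, IMS}, we pass to logarithms. In Sections \ref{sec:brw}--\ref{sec:first}, $(\xi,\eta)$ is any random vector with positive components and $\mu:=\E\xi<\infty$. The occupancy scheme corresponds to $(\xi,\eta)=(|\log W|,|\log(1-W)|)$. Take independent copies $(\xi_r,\eta_r)$ of $(\xi,\eta)$ and put $S_0:=0$, $S_r:=\xi_1+\dots+\xi_r$ and $T_r:=S_{r-1}+\eta_r$. Condition \eqref{DA} now refers to this random walk $(S_r)$.

Let $(T(v))$ be the branching random walk with $T(\varnothing)=0$ in which the sequences $(T(vr)-T(v))_{r\in\N}$ are independent copies of $(T_r)_{r\in\N}$. In the occupancy scheme $T(v)=-\log P(v)$. For $k\ge0$ and $t\in\R$ put
\[
N_k(t):=\#\{v:|v|=k,\ T(v)\le t\},\qquad V_k(t):=\E N_k(t),
\]
and write $N:=N_1$ and $V:=V_1$. Then $N_0=V_0=\one_{[0,\infty)}$ and $V_k=V_{k-1}*V$, where $*$ is the Lebesgue--Stieltjes convolution. In the occupancy scheme $\rho_k(n)=N_k(\log n)$.

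Let $\mathcal K$ be the class of probability densities $f$ on $\R$ with $f(z)\le3e^{-|z|}$. For $f\in\mathcal K$ and a function $\Phi$ put $\Phi^f(t):=\int_\R\Phi(t-z)f(z)\,\dd z$. The function $V_k^f$ has the density
\[
h_k^f(s):=\int_{[0,\infty)}f(s-y)\,\dd V_k(y),\quad s\in\R .
\]
The contribution of the first generation to $N_k^f(t)-V_k^f(t)$ is
\[
J_k^f(t):=\sum_{r\ge1}V^f_{k-1}(t-T_r)-V_k^f(t)=\int_0^\infty(N(y)-V(y))\,h^f_{k-1}(t-y)\,\dd y,\quad k\in\N .
\]
We set $J_0^f:=0$. As in \cite{BDI, IMS}, this term is treated separately from the rest.

\begin{thm}\label{thm:rest}
Assume only that $\mu<\infty$. If $j=j(t)\to\infty$ and $j=o(t)$, then
\[
\sup_{f\in\mathcal K}\ \E\max_{1\le k\le j}\frac{|N_k^f(t)-V_k(t)-J_k^f(t)|}{V_k(t)}=o\big((j/t)^{1/2}\big),\quad t\to\infty .
\]
\end{thm}

\begin{thm}\label{thm:first}
Assume \eqref{DA}. Let $j=j(t)\to\infty$, $j=o(t)$ and $x:=t/j$, and let $f\in\mathcal K$ depend on $t$ in any way. Then
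\[
Z_t:=\bigg(\frac{\mu^{1/\alpha}x}{c(x)}\,\frac{J^f_{\lfloor ju\rfloor}(t)}{V_{\lfloor ju\rfloor}(t)}\bigg)_{u\ge0}\ \Rightarrow\ Z,\quad t\to\infty .
\]
\end{thm}

Section \ref{sec:aux} contains the estimates on which both theorems rest. The theorems are proved in Sections \ref{sec:rest} and \ref{sec:first}. We deduce Theorems \ref{thm:gauss} and \ref{thm:stable} in Section \ref{sec:main}, and prove Theorem \ref{thm:sharp} and Proposition \ref{prop:lln} in Sections \ref{sec:sharp} and \ref{sec:lln}.

\section{Auxiliary tools}\label{sec:aux}

The letter $C$ denotes positive constants which may change from line to line. They never depend on $t$, on $f$ or on the indices of generations.

Put $\nu(y):=\#\{r\ge0:S_r\le y\}$, $U(y):=\E\nu(y)$ and $G(y):=\PP\{\eta\le y\}$, so that $V=U*G$. Recall that $\nu(y)/y\to1/\mu$ in $L^2$, see \cite[Section 2.5]{Gut}. Hence $U(y)\sim V(y)\sim y/\mu$ as $y\to\infty$. Subadditivity of $U$ gives
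\begin{equation}\label{subadd}
V(y+1)-V(y)\le U(1),\quad y\in\R .
\end{equation}
The following decomposition is standard; it is used, for instance, in \cite{IMR}.

\begin{lemma}\label{lem:var}
We have $N-V=Y+(\nu-U)*G$, where $\E Y(y)^2\le U(y)-V(y)=o(y)$. In particular, $\Var N(y)$ is locally bounded and is $o(y^2)$ as $y\to\infty$.
\end{lemma}

\begin{proof}
Here $Y(y)=\sum_{r\ge1}(\one_{\{S_{r-1}+\eta_r\le y\}}-G(y-S_{r-1}))$ is a sum of martingale differences. Therefore
\[
\E Y(y)^2=\int_{[0,y]}G(y-z)(1-G(y-z))\,\dd U(z)\le U(y)-V(y).
\]
By Jensen's inequality the second moment of $((\nu-U)*G)(y)$ is at most $\sup_{z\le y}\Var\nu(z)=o(y^2)$.
\end{proof}

For $\theta>0$ put
\[
q(\theta):=1-\E e^{-\theta\xi},\qquad\varphi(\theta):=\int_{[0,\infty)}e^{-\theta y}\,\dd V(y)=\frac{\E e^{-\theta\eta}}{q(\theta)},\qquad\tau(\theta):=-\frac{\varphi'(\theta)}{\varphi(\theta)} .
\]
Let $(\Sigma_k)_{k\ge0}$ be a random walk started at $0$ such that $\Sigma_1/\theta$ has the law $e^{-\theta y}\dd V(y)/\varphi(\theta)$. This law has mean $\tau(\theta)$ and variance $-\tau'(\theta)>0$. With $g(z):=e^{-z}\one_{[0,\infty)}(z)$ we have
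\begin{equation}\label{tilt}
V_k(s)=\varphi(\theta)^ke^{\theta s}\,\E g(\theta s-\Sigma_k),\quad k\ge0,\ s\in\R .
\end{equation}
Since $\varphi(\theta)\sim1/(\mu\theta)$ as $\theta\to0+$, we get $\E e^{-z\Sigma_1}=\varphi((1+z)\theta)/\varphi(\theta)\to1/(1+z)$ for all $z>-1$. Thus $\Sigma_1$ converges to the standard exponential law, with all moments. In particular $\theta\tau(\theta)\to1$. So, when $k/t$ is small, the equation $k\tau(\theta)=t$ has a unique root $\theta_k=\theta_k(t)$, and $\theta_k\sim k/t$ as $k/t\to0$. This root minimizes $\varphi(\theta)^ke^{\theta t}$.

The next lemma is a variant of Theorem 3.1(a) in \cite{BIM}. We give a proof because we need uniform bounds and make no smoothness assumption on $V$.

\begin{lemma}\label{lem:llt}
\begin{itemize}
\item[(a)] There is $\theta_*\in(0,1/4)$ such that $V_k(s)\le C(k+1)^{-1/2}\varphi(\theta)^ke^{\theta s}$ for all $k\ge0$, $s\in\R$ and $\theta\in(0,\theta_*]$.
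\item[(b)] Let $k\to\infty$ and $k/t\to0$, let $m\ge0$ be a fixed integer, and let $y\in\R$ vary so that $\theta_ky$ stays bounded. Then $V_{k-m}(t-y)\sim(2\pi k)^{-1/2}\varphi(\theta_k)^{k-m}e^{\theta_k(t-y)}$.
\item[(c)] As $k/t\to0$, uniformly in $k\in\N$, $V_k(t)\sim\dfrac{(k/e)^k}{k!}\varphi(\theta_k)^ke^{\theta_kt}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\chi_\theta$ be the characteristic function of $\Sigma_1-\E\Sigma_1$. As $\theta\to0$, the variance of $\Sigma_1$ tends to $1$ and its third moment stays bounded. Hence there are $\delta>0$ and $\theta_*\in(0,1/4)$ with $|\chi_\theta(z)|\le e^{-z^2/4}$ for $|z|\le\delta$ and $\theta\le\theta_*$. Esseen's concentration inequality \cite[Chapter III]{Petrov} gives
\begin{equation}\label{conc}
\sup_{s\in\R}\PP\{\Sigma_k\in[s,s+1]\}\le C\int_{-\delta}^{\delta}|\chi_\theta(z)|^k\,\dd z\le C(k+1)^{-1/2}.
\end{equation}
Now (a) follows from \eqref{tilt}.

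(b) We use the classical Fourier proof of the local limit theorem, as in \cite[Chapter 10]{Breiman}. Put $\theta:=\theta_k$, $l:=k-m$ and $\Xi:=\theta(t-y)-\Sigma_l$. The mean $\E\Xi=m\theta\tau(\theta)-\theta y$ is bounded. Let $\psi(s)=\int e^{{\rm i}zs}\hat\psi(z)\,\dd z$ be integrable, with $\hat\psi$ continuous and compactly supported. Then
\[
(2\pi l)^{1/2}\,\E\psi(\Xi)=(2\pi l)^{1/2}\int_\R\hat\psi(z)e^{{\rm i}z\E\Xi}\chi_\theta(-z)^l\,\dd z\ \to\ 2\pi\hat\psi(0)=\int_\R\psi(s)\,\dd s .
\]
Indeed, on $|z|\le\delta$ we substitute $z=wl^{-1/2}$ and use $\chi_\theta(-wl^{-1/2})^l\to e^{-w^2/2}$ and dominated convergence. The rest of the integral is exponentially small in $l$, because $|\chi_\theta(z)|\to(1+z^2)^{-1/2}$ locally uniformly.

Apply this to $\psi(s)=e^{{\rm i}ws}\psi_0(s)$ for $w\in\R$, where $\psi_0(s):=s^{-2}(\sin^2s+\sin^2\pi s)$ is continuous and strictly positive. By L\'evy's continuity theorem the finite measures $(2\pi l)^{1/2}\psi_0(s)\PP\{\Xi\in\dd s\}$ converge weakly to $\psi_0(s)\,\dd s$. Hence $(2\pi l)^{1/2}\PP\{\Xi\in\cdot\}$ converges vaguely to Lebesgue measure. The function $g$ has a single discontinuity, and \eqref{conc} controls the contribution of its tail. So $(2\pi l)^{1/2}\E g(\Xi)\to1$, and \eqref{tilt} gives (b).

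(c) By passing to subsequences we may assume that either $k\to\infty$ or $k$ is fixed. In the first case use (b) and Stirling's formula. In the second case $\theta_kt\to k$ and $\Sigma_k$ converges to a gamma law, so that
\[
\E g(\theta_kt-\Sigma_k)\to\int_0^ke^{-(k-s)}\frac{s^{k-1}e^{-s}}{(k-1)!}\,\dd s=\frac{(k/e)^k}{k!}.\qedhere
\]
\end{proof}

We can now fix $\lambda_*>0$ such that, whenever $k\in\N$ and $\lambda:=k/t\le\lambda_*$,
\begin{equation}\label{lower}
\lambda/2\le\theta_k\le2\lambda\le\theta_*,\qquad\varphi(\theta_k)^{-1}\le2\mu\lambda,\qquad V_k(t)\ge C^{-1}k^{-1/2}\varphi(\theta_k)^ke^{\theta_kt}.
\end{equation}

\begin{lemma}\label{lem:ratio}
Let $k\in\N$, $\lambda=k/t\le\lambda_*$, $f\in\mathcal K$ and $y\in\R$. Then
\begin{align}
V_{k-m}(t-y)&\le(C\lambda)^me^{-\theta_ky}\,V_k(t),\qquad 1\le m\le k,\label{ratioV}\\
h^f_{k-m}(t-y)&\le(C\lambda)^{m+1}e^{-\theta_ky}\,V_k(t),\qquad 0\le m\le k-1,\label{ratioh}\\
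|V_k^f(t)-V_k(t)|&\le C\lambda V_k(t).\label{smooth}
\end{align}
\end{lemma}

\begin{proof}
Since $k\le(m+1)(k-m+1)$, Lemma \ref{lem:llt}(a) and \eqref{lower} bound $V_{k-m}(t-y)/V_k(t)$ by $C(m+1)^{1/2}(2\mu\lambda)^me^{-\theta_ky}$. This proves \eqref{ratioV}.

By \eqref{subadd} we have $h_1^f\le C$, and $h_1^f(s)\le3\varphi(1)e^s$ for $s\le0$. Thus $h_1^f(s)\le C\min(1,e^s)$. For $l\ge1$ it follows that
\[
h_l^f(s)=\int h_1^f(s-z)\,\dd V_{l-1}(z)\le C\int_0^\infty V_{l-1}(s+z)e^{-z}\,\dd z .
\]
As $\theta_k<1/4$, \eqref{ratioh} follows from \eqref{ratioV} with $m+1$ in place of $m$.

The distribution function $F$ of $f$ satisfies $|F(z)-\one_{[0,\infty)}(z)|\le3e^{-|z|}$. Hence $|V_k^f(t)-V_k(t)|\le6h_k^{f_0}(t)$, where $f_0(z):=e^{-|z|}/2$ belongs to $\mathcal K$. Now \eqref{smooth} follows from \eqref{ratioh} with $m=0$ and $y=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:rest}}\label{sec:rest}

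Let $t$ be so large that $j/t\le\lambda_*$. For $m\in\N$ put $D_m:=N_m-N_{m-1}*V$. Telescoping gives $N_k-V_k=\sum_{m=1}^kD_m*V_{k-m}$, and therefore
\begin{equation}\label{decomp}
N_k^f(t)-V_k^f(t)=\sum_{m=1}^k\Delta_{k,m},\qquad\Delta_{k,m}:=\int_0^\infty D_m(y)\,h^f_{k-m}(t-y)\,\dd y .
\end{equation}
The integrals converge absolutely a.s., because $\E|D_m|\le2V_m$ and $V_k^f(t)<\infty$. We have $\Delta_{k,1}=J_k^f(t)$. By \eqref{smooth}, replacing $V_k^f(t)$ with $V_k(t)$ produces a relative error $O(j/t)$, which is negligible. It remains to bound the terms with $m\ge2$.

Given the first $m-1$ generations, $D_m(y)$ is a sum over $|v|=m-1$ of independent centered variables, the $v$th of which is a copy of $N-V$ evaluated at $y-T(v)$. Hence
\begin{equation}\label{Dvar}
\E D_m(y)^2=\int_{[0,y]}\Var N(y-z)\,\dd V_{m-1}(z).
\end{equation}
Put $\kappa(s):=(s^3\int_0^\infty e^{-sy}\Var N(y)\,\dd y)^{1/2}$. By Lemma \ref{lem:var}, $\kappa(s)\to0$ as $s\to0+$. The Cauchy--Schwarz inequality and \eqref{Dvar} give
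\begin{equation}\label{Dint}
\E\int_0^\infty|D_m(y)|e^{-sy}\,\dd y\le\Big(\frac1s\int_0^\infty e^{-sy}\,\E D_m(y)^2\,\dd y\Big)^{1/2}=\frac{\kappa(s)}{s^2}\,\varphi(s)^{(m-1)/2}.
\end{equation}

\smallskip
\noindent{\sc Step 1: the terms $2\le m\le k-1$.} For $i\ge0$ let $I_i$ be the set of integers in $(2^{-i-1}j,2^{-i}j]$, and put $s_i:=2^{-i-2}j/t$. If $k\in I_i$, then $k/t\le4s_i$ and $\theta_k\ge s_i$. So \eqref{ratioh} yields
\[
\frac{|\Delta_{k,m}|}{V_k(t)}\le(Cs_i)^{m+1}\int_0^\infty|D_m(y)|e^{-s_iy}\,\dd y .
\]
The right-hand side depends neither on $k\in I_i$ nor on $f$. Using \eqref{Dint} and $\varphi(s_i)\le C/s_i$, we obtain, for large $t$,
\[
\E\max_{k\in I_i}\sum_{m=2}^{k-1}\frac{|\Delta_{k,m}|}{V_k(t)}\le\kappa(s_i)\sum_{m\ge2}C^ms_i^{(m-1)/2}\le C\kappa(s_i)s_i^{1/2}.
\]
The sum of these bounds over $i\ge0$ is at most $C(j/t)^{1/2}\sup_{s\le j/t}\kappa(s)=o((j/t)^{1/2})$.

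\smallskip
\noindent{\sc Step 2: the terms $m=k\ge2$.} Here $\Delta_{k,k}=D_k^f(t)$. Write $\theta=\theta_k$. For $y\ge0$ we have $\Var N(y)\le C(1+y)^2\le C\theta^{-2}e^{2\theta y}$. By \eqref{Dvar} and $\varphi(2\theta)\le\varphi(\theta)$,
\[
\E|D_k(y)|\le C\theta^{-1}e^{\theta y}\varphi(\theta)^{(k-1)/2},\quad y\in\R .
\]
Together with \eqref{lower} this gives
\[
\frac{\E|\Delta_{k,k}|}{V_k(t)}\le Ck^{1/2}\theta^{-1}\varphi(\theta)^{-(k+1)/2}\le(Ck/t)^{(k-1)/2}.
\]
The sum over $2\le k\le j$ is at most $\sum_{k\ge2}(Ck/t)^{1/2}(Cj/t)^{(k-2)/2}=O(t^{-1/2})$. This is $o((j/t)^{1/2})$ because $j\to\infty$. \qed

\section{Proof of Theorem \ref{thm:first}}\label{sec:first}

We use two known facts about the renewal process under \eqref{DA}. The first is the functional limit theorem
\begin{equation}\label{renewalflt}
\Big(\frac{\mu^{1+1/\alpha}(\nu(xs)-xs/\mu)}{c(x)}\Big)_{s\ge0}\ \Rightarrow\ \mathcal S,\quad x\to\infty,
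\end{equation}
in the $M_1$-topology, see \cite[Section 7.3]{Whitt}. The second is the bound $\E|\nu(y)-y/\mu|^r=O(c(y)^r)$ for $1\le r<\alpha$, see \cite{IMM} and, for finite variance, also \cite[Section 2.5]{Gut}. Since $\E\mathcal S(1)=0$, uniform integrability then gives
\begin{equation}\label{renewalmom}
U(y)-y/\mu=o(c(y)),\qquad\E|\nu(y)-U(y)|=O(c(y)),\qquad y\to\infty .
\end{equation}
The functional limit theorem for $N$ in \cite{AIM} assumes a moment of $\eta$. We need convergence only in $L^1$, and for this no such assumption is required. Fix $\gamma\in(1/\alpha,1)$ and put
\[
\bar N_x(s):=\mu^{1+1/\alpha}\,\frac{N(xs)-V(xs)}{c(x)},\quad s\ge0 .
\]

\begin{lemma}\label{lem:L1}
For each $A>0$, $\bar N_x\Rightarrow\mathcal S$ in $L^1[0,A]$ as $x\to\infty$. Moreover, $\E|\bar N_x(s)|\le C(1+s)^\gamma$ for all $x\ge1$ and $s\ge0$.
\end{lemma}

\begin{proof}
Convergence in the $M_1$-topology implies convergence almost everywhere and local uniform boundedness, hence convergence in $L^1[0,A]$. So \eqref{renewalflt} holds in $L^1[0,A]$, and by \eqref{renewalmom} we may replace $xs/\mu$ there with $U(xs)$. Convolution with the law of $\eta/x$ is a contraction of $L^1[0,A]$ and converges strongly to the identity. By the extended continuous mapping theorem, the rescaled process $(\nu-U)*G$ has the same limit. By Lemma \ref{lem:var}, $\sup_{s\le A}\E|Y(xs)|=o(x^{1/2})=o(c(x))$. This proves the first claim.

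Lemma \ref{lem:var}, \eqref{renewalmom} and monotonicity of $c$ give $\E|N(y)-V(y)|\le Cc(y)$ for all $y\ge0$. The second claim follows from Potter's bound $c(xs)\le Cc(x)(1+s)^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Fix $u_*>1$. For $k=\lfloor ju\rfloor\ge1$ a change of variable gives
\[
Z_t(u)=\int_0^\infty\bar N_x(s)w_k(s)\,\dd s,\qquad w_k(s):=\frac{x^2h^f_{k-1}(t-xs)}{\mu V_k(t)} .
\]
By \eqref{ratioh} and \eqref{lower}, for large $t$,
\begin{equation}\label{wbound}
w_k(s)\le C(k/j)^2e^{-ks/(2j)},\quad 2\le k\le u_*j,\ s\ge0 .
\end{equation}
Suppose that $k/j\to u>0$. Then $\theta_kx\to u$ and $x/(\mu\varphi(\theta_k))\to u$. For each $s\ge0$, Lemma \ref{lem:llt}(b) gives
\[
\int_s^\infty w_k(y)\,\dd y=\int_\R\frac{xV_{k-1}(t-xs-z)}{\mu V_k(t)}\,f(z)\,\dd z\ \to\ ue^{-us}.
\]
Dominated convergence applies because the fraction is at most $Ce^{|z|/4}$ by \eqref{ratioV}, while $f(z)\le3e^{-|z|}$. Thus the integral of $w_k$ over any interval converges to that of $u^2e^{-us}$.

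Let $0<\delta<1$ and $A>0$, and let $d_t\to d$ in $L^1[0,A]$. Approximating $d$ by step functions and using \eqref{wbound}, we find that
\[
\int_0^Ad_t(s)w_{\lfloor ju_t\rfloor}(s)\,\dd s\to u^2\int_0^Ad(s)e^{-us}\,\dd s\quad\text{whenever }u_t\to u\text{ in }[\delta,u_*].
\]
In other words, the convergence is uniform on $[\delta,u_*]$. By Lemma \ref{lem:L1} and Skorokhod's representation theorem,
\begin{equation}\label{trunc}
\Big(\int_0^A\bar N_x(s)w_{\lfloor ju\rfloor}(s)\,\dd s\Big)_{u\in[\delta,u_*]}\Rightarrow\Big(u^2\int_0^A\mathcal S(s)e^{-us}\,\dd s\Big)_{u\in[\delta,u_*]}.
\end{equation}

Next we remove the truncations. By Lemma \ref{lem:L1} and \eqref{wbound}, for large $t$,
\begin{equation}\label{tail}
\E\sup_{u\in[\delta,u_*]}\int_A^\infty|\bar N_x(s)|w_{\lfloor ju\rfloor}(s)\,\dd s\le Cu_*^2\int_A^\infty(1+s)^\gamma e^{-\delta s/4}\,\dd s,
\end{equation}
which tends to $0$ as $A\to\infty$. In the same way, for $0<\varepsilon\le1$,
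\[
\E\max_{k\ge2,\ \varepsilon j/2<k\le\varepsilon j}|Z_t(k/j)|\le C\varepsilon^2\int_0^\infty(1+s)^\gamma e^{-\varepsilon s/4}\,\dd s\le C\varepsilon^{1-\gamma}.
\]
For $k=1$ we have $\E|J_1^f(t)|=\E|(N-V)^f(t)|\le Cc(t)$, so that $\E|Z_t(1/j)|\le Cxc(t)/(tc(x))\le Cj^{\gamma-1}\to0$. Summing over $\varepsilon=2^{-i}\delta$, $i\ge0$, we obtain
\begin{equation}\label{origin}
\limsup_{t\to\infty}\,\E\sup_{u\in[0,\delta]}|Z_t(u)|\le C\delta^{1-\gamma}.
\end{equation}
As $A\to\infty$, the limit in \eqref{trunc} converges a.s.\ to $Z$ uniformly on $[\delta,u_*]$, and $Z$ is continuous at $0$. We let $A\to\infty$ and then $\delta\to0$. Relations \eqref{trunc}--\eqref{origin} and \cite[Theorem 3.2]{Billingsley} show that $Z_t\Rightarrow Z$ on $[0,u_*]$. Since $u_*$ is arbitrary, the theorem follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:gauss} and \ref{thm:stable}}\label{sec:main}

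From now on $(\xi,\eta)=(|\log W|,|\log(1-W)|)$, $n\ge2$ and $t=\log n$. Let $F_n$ be the distribution function given by $F_n(z):=1-(1-e^z/n)^n$ for $z\le\log n$. Its density satisfies
\[
f_n(z)\le\exp(z-e^z/2)\le3e^{-|z|},
\]
so $f_n\in\mathcal K$. Given $\mathcal F$, the box $v$ is occupied with probability $1-(1-P(v))^n=F_n(t-T(v))$. The occupancy indicators of distinct boxes of one level are conditionally negatively correlated, because $(1-a-b)^n\le(1-a)^n(1-b)^n$ for $a,b\ge0$ with $a+b\le1$. Hence, for any distribution of $W$,
\begin{equation}\label{balls}
\E(K_n(k)\mid\mathcal F)=N_k^{f_n}(t),\qquad\E\big(K_n(k)-N_k^{f_n}(t)\big)^2\le\E K_n(k)=V_k^{f_n}(t).
\end{equation}

Let $\mu<\infty$, $j\to\infty$ and $j=o(t)$. Taking $m=k$ and $y=0$ in \eqref{ratioV} gives $1/V_k(t)\le(Ck/t)^k$. By \eqref{balls} and \eqref{smooth},
\[
\E\max_{1\le k\le j}\Big(\frac{K_n(k)-N_k^{f_n}(t)}{V_k(t)}\Big)^2\le C\sum_{1\le k\le j}\frac1{V_k(t)}\le C\sum_{k\ge1}\frac kt\Big(\frac{Cj}{t}\Big)^{k-1}=O(1/t).
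\]
Combining this with Theorem \ref{thm:rest}, we arrive at
\begin{equation}\label{reduction}
\E\max_{1\le k\le j}\Big|\frac{K_n(k)}{V_k(t)}-1-\frac{J_k^{f_n}(t)}{V_k(t)}\Big|=o\big((j/t)^{1/2}\big).
\end{equation}

Now assume \eqref{DA} and apply \eqref{reduction} with $j=u_*j_n$ for an arbitrary $u_*>0$. We have $V_k(t)=\E\rho_k(n)$, $K_n(0)=V_0(t)=1$ and $x_n/c(x_n)=O(x_n^{1/2})$. Thus the first assertion of Theorem \ref{thm:stable} follows from Theorem \ref{thm:first}. Theorem \ref{thm:gauss} is the case $\alpha=2$, $\mathcal S=B$, $c(x)\sim\sigma x^{1/2}$.

For the assertion about $\rho$, take $f_-:=\one_{[0,1]}$ and $f_+:=\one_{[-1,0]}$. Both belong to $\mathcal K$, and $N_k^{f_-}(t)\le\rho_k(n)\le N_k^{f_+}(t)$. By Theorems \ref{thm:rest} and \ref{thm:first}, each of the two bounds, centered and normalized as in the statement, converges weakly to $Z$. Any joint subsequential limit consists of two ordered continuous processes with the same law, and these must coincide. So the difference of the normalized bounds tends to $0$ locally uniformly in probability, which proves the assertion. \qed

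\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section $\mu$ may be infinite. The definitions of $q$, $\varphi$, $\tau$ and $\Sigma_k$ from Section \ref{sec:aux} remain in force. Since $\varphi(1)=1$ and $\varphi(0+)=\infty$, the decreasing function $\tau=-(\log\varphi)'$ maps $(0,1)$ onto $(\tau(1),\infty)$, where $\tau(1)=\E\sum_rP_r|\log P_r|$.

For $\theta\in(0,1)$ write $q=q(\theta)$ and put
\[
\zeta_r:=1-e^{-\theta\xi_r},\qquad\Pi_r:=e^{-\theta S_r}=\prod_{i=1}^r(1-\zeta_i),\qquad X:=q\sum_{r\ge0}\Pi_r .
\]
Then $\E\zeta_1=q$ and $\E X=1$. Expanding the cube and ordering the indices gives
\[
\E X^3\le\frac{6q^3}{q(\theta)q(2\theta)q(3\theta)}\le6 .
\]
Let $M_m:=\varphi(\theta)^{-m}\sum_{|v|=m}P(v)^\theta$ be the Biggins martingale. Since $\sum_rP_r^\theta\le X/q$, the variance of $M_1$ is finite. We have $\varphi(\theta)>1$ and
\[
\E(M_{m+1}-M_m)^2=\big(\varphi(2\theta)/\varphi(\theta)^2\big)^m\Var M_1\le\varphi(\theta)^{-m}\Var M_1 .
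\]
So $M_m$ converges in $L^2$ to a limit $M(\theta)\ge0$, and
\begin{equation}\label{MM1}
\E(M(\theta)-M_1)^2\le\frac{\Var M_1}{\varphi(\theta)-1}.
\end{equation}
The next lemma is a weak form of Theorem 1 in \cite{Bertoin}. We include a short proof which also covers the lattice case.

\begin{lemma}\label{lem:late}
Let $\theta\in(0,1)$ be fixed and $j=\lfloor(\log n)/\tau(\theta)\rfloor$. Then $K_n(j)/\E K_n(j)\tp M(\theta)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\theta$, and $\varphi=\varphi(\theta)$. Put $H_k:=V_k^{f_n}$ and $g_n(z):=e^{-\theta z}F_n(z)$. As in \eqref{tilt},
\[
H_k(s)=\varphi^ke^{\theta s}\,\E g_n(s-\Sigma_k/\theta).
\]
We have $g_n(z)\le\min(e^{-\theta z},e^{(1-\theta)z})$, and $g_n$ converges uniformly to $g_\infty(z):=e^{-\theta z}(1-\exp(-e^z))>0$. The steps of the walk $\Sigma_k/\theta$ have mean $\tau(\theta)$ and a finite positive variance $\sigma_\theta^2$. In particular, the concentration bound \eqref{conc} holds for this $\theta$.

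Note that $t-j\tau(\theta)$ is bounded. For fixed $m$ and $\dd V_m$-almost every $y$, the classical local limit theorems (Stone's \cite{Stone} in the nonlattice case, Gnedenko's \cite[Chapter VII]{Petrov} in the lattice case) therefore give
\[
(2\pi\sigma_\theta^2j)^{1/2}\,\E g_n(t-y-\Sigma_{j-m}/\theta)=\iota_n+o(1).
\]
Here $\iota_n=\int g_\infty(z)\,\dd z$ if $\dd V$ is not carried by a shifted lattice. If $\dd V$ is carried by $b+d\mathbb Z$ with $d$ maximal, then $y\in mb+d\mathbb Z$ and $\iota_n=d\sum_{l\in\mathbb Z}g_\infty(t-jb-ld)$. In both cases $\iota_n$ is bounded away from $0$ and does not depend on $m$ or $y$. Consequently $H_j(t)\to\infty$ and
\[
\frac{H_{j-m}(t-y)}{H_j(t)}\to\varphi^{-m}e^{-\theta y},\qquad\frac{H_{j-m}(t-y)}{H_j(t)}\le C(m+1)^{1/2}\varphi^{-m}e^{-\theta y},
\]
where the inequality holds for all $0\le m\le j$, all $y\in\R$ and all large $n$.

Consider the $(\mathcal F_m)$-martingale $M_{n,m}:=\sum_{|v|=m}H_{j-m}(t-T(v))/H_j(t)$, $0\le m\le j$. By dominated convergence, $M_{n,m}\to M_m$ a.s.\ for each fixed $m$. By conditional independence of the families of different individuals,
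\[
\E(M_{n,m}-M_{n,m-1})^2\le C(m+1)\varphi^{-2m}\varphi(2\theta)^{m-1}\,\E\Big(\sum_{r\ge1}P_r^\theta\Big)^2\le C(m+1)\varphi^{-m}.
\]
This bound is summable in $m$ and uniform in $n$, so $M_{n,j}\tp M(\theta)$. Finally, \eqref{balls} gives $\E(K_n(j)/\E K_n(j)-M_{n,j})^2\le1/H_j(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Choose $\theta\in(0,1)$ with $\tau(\theta)=1/a$. Suppose that $M(\theta)$ is constant. Then so is $M_1=\E(M(\theta)\mid\mathcal F_1)$, that is, $\sum_rP_r^\theta=\varphi(\theta)$ a.s. By \eqref{stick} this forces $(1-W)^\theta+\varphi(\theta)W^\theta=\varphi(\theta)$ a.s. The left-hand side is a strictly concave function of $W\in[0,1]$ which equals $\varphi(\theta)$ at $1$. It takes this value at no more than one other point, so $W$ is degenerate, contrary to our assumption. Thus $M(\theta)$ is nondegenerate and nonnegative, and hence not normal. The claim follows from Lemma \ref{lem:late} and the convergence of types theorem.
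\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Sufficiency is Theorem \ref{thm:stable} with $\alpha=2$ and $u=1$.

For necessity, assume that $(K_n(j_n))$ is asymptotically normal for every intermediate sequence of integers. Put $\Lambda(y):=\E\min(\xi^2/y^2,1)$. This function is positive and nonincreasing and tends to $0$. By L\'evy's criterion \cite[Section XVII.5]{Feller}, $\xi$ is attracted to a normal law if and only if $y^2\PP\{\xi>y\}=o(\E\xi^2\one_{\{\xi\le y\}})$, or equivalently $\PP\{\xi>y\}=o(\Lambda(y))$.

Take any $y_i\to\infty$ and define $\theta_i\to0$ by $q(\theta_i)=\Lambda(y_i)$. It suffices to show that
\begin{equation}\label{goal}
\PP\{\xi>y_i\}=o(q(\theta_i))\quad\text{along some subsequence.}
\end{equation}
Below $\theta=\theta_i$, all limits are taken as $i\to\infty$, and the index $i$ is mostly suppressed. We write $\mathcal N$ for a standard normal variable and put $\ell:=\lfloor1/(4q)\rfloor$.

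\smallskip
\noindent{\sc Step 1: transfer to $X$.} By Lemma \ref{lem:late} we can choose $n_1<n_2<\dots$ so large that $k_i:=\lfloor(\log n_i)/\tau(\theta_i)\rfloor\ge i$ and that $R:=K_{n_i}(k_i)/\E K_{n_i}(k_i)$ satisfies $\PP\{|R-M(\theta)|>q\}\le1/i$. Since $\tau(\theta_i)\to\infty$, there is an intermediate sequence with $j_{n_i}=k_i$. Hence $(R-a)/b\td\mathcal N$ for some $a=a_i$ and $b=b_i>0$. The variables $R$ are nonnegative with mean $1$. They are therefore tight and have no nondegenerate normal limit point, which implies $b\to0$.

The difference $M_1-X=q\sum_{r\ge1}\Pi_{r-1}(e^{-\theta\eta_r}/\E e^{-\theta\eta}-1)$ is a sum of martingale differences, so
\[
\E(M_1-X)^2=\frac{q^2}{q(2\theta)}\,\frac{\Var e^{-\theta\eta}}{(\E e^{-\theta\eta})^2}=o(q).
\]
Since $\varphi(\theta)\sim1/q$, \eqref{MM1} now gives $\E(M(\theta)-X)^2\le Cq\Var X+o(q)$. In particular $X-a\tp0$. As $\E X=1$ and $\E X^3\le6$, it follows that $a\to1$ and $\Var X\to0$. Using the same inequality once more, we get $(R-X)/q^{1/2}\tp0$.

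Put $\beta:=\max(b,q^{1/2})$, so that $\beta\to0$ and $q=o(\beta)$. After passing to a subsequence we have $b/\beta\to\varsigma\in[0,1]$ and
\begin{equation}\label{Xnormal}
(X-a)/\beta\ \td\ \varsigma\mathcal N .
\end{equation}

\smallskip
\noindent{\sc Step 2: large steps are rare.} We claim that
\begin{equation}\label{rare}
\PP\{\zeta_1>\varepsilon\beta\}=o(q)\quad\text{for every }\varepsilon>0 .
\end{equation}
Suppose instead that $\PP\{\zeta_1>\varepsilon\beta\}\ge\delta q$ along a subsequence, for some $\delta>0$. By independent thinning, mark some of the indices $r$ with $\zeta_r>\varepsilon\beta$ in such a way that each index is marked with probability exactly $\delta q$. For fixed $m\ge0$ let $E_m$ be the event that exactly $m$ of the indices $1,\dots,\ell+m$ are marked. Then $\PP(E_m)\to\pi_m:=e^{-\delta/4}(\delta/4)^m/m!$.

On $E_m$, delete these $m$ terms from $(\zeta_r)$. Call the resulting sequence $(\zeta'_r)$, and define $\Pi'_r$ and $X'$ from it as before. The law of $(\zeta'_r)$ given $E_m$ equals the law of $(\zeta_r)$ given $E_0$. Comparing the two series term by term, we see that on $E_m$
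\begin{equation}\label{insert}
X\le X'+mq-\big(1-(1-\varepsilon\beta)^m\big)X'',\qquad X'':=q\sum_{r>\ell}\Pi'_r .
\end{equation}
Given $E_m$, the variable $X''/\Pi'_\ell$ has the law of $X-q$, so it tends to $1$ in probability. By Markov's inequality,
\[
\PP\{\Pi'_\ell<1/2\mid E_m\}\le\PP\{\zeta_1+\dots+\zeta_\ell>1/2\mid E_0\}\le\frac{2\ell q}{1-\delta q}\to\frac12 .
\]
Thus $\liminf\PP\{X''\ge1/3\mid E_m\}\ge1/2$. By \eqref{Xnormal} there is $A$, independent of $m$, such that
\[
\limsup\PP\{X'>a+A\beta\mid E_m\}\le\pi_0^{-1}\limsup\PP\{X>a+A\beta\}\le1/4 .
\]
Since $q=o(\beta)$ and $1-(1-\varepsilon\beta)^m\sim m\varepsilon\beta$, relations \eqref{insert} and \eqref{Xnormal} yield
\[
\PP\{\varsigma\mathcal N\le A-\varepsilon m/4\}\ge\pi_m/4\quad\text{for all }m\in\N .
\]
For large $m$ the left-hand side is at most $e^{-\varepsilon^2m^2/64}$, whereas $\log\pi_m\sim-m\log m$. This contradiction proves \eqref{rare}.

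\smallskip
\noindent{\sc Step 3: small steps account for the fluctuations.} Put $\bar\zeta_r:=\min(\zeta_r,\beta)$ and $\bar q:=\E\bar\zeta_1$. By \eqref{rare} and $\zeta_1\le1$ we have $\bar q\sim q$. We claim that
\begin{equation}\label{small}
\liminf\frac{\E\bar\zeta_1^2}{q\beta^2}>0 .
\end{equation}
Suppose that $\E\bar\zeta_1^2=o(q\beta^2)$ along a subsequence. Since $\E\bar\zeta_1^2\ge\bar q^{\,2}$, we get $q=o(\beta^2)$, and so $\varsigma=1$ in \eqref{Xnormal}. Put $z:=q/\bar q$. From $X=q\sum_{r=1}^\ell\Pi_{r-1}+\Pi_\ell\tilde X$, where $\tilde X$ has the law of $X$, and from $\sum_{r=1}^\ell\Pi_{r-1}\zeta_r=1-\Pi_\ell$, we obtain
\[
X-z=\Pi_\ell(\tilde X-z)-z\sum_{r=1}^\ell\Pi_{r-1}(\zeta_r-\bar q).
\]
By \eqref{rare}, with probability tending to $1$ we have $\zeta_r=\bar\zeta_r$ for all $r\le\ell$. After this replacement the last sum has second moment at most $\ell\,\E\bar\zeta_1^2=o(\beta^2)$. Moreover, by Chebyshev's inequality, $\Pi_\ell\le\exp(-\bar\zeta_1-\dots-\bar\zeta_\ell)\tp e^{-1/4}<4/5$. Hence, for every $\varepsilon>0$,
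\[
\PP\big\{|X-z|\le\tfrac45|\tilde X-z|+\varepsilon\beta\big\}\to1 .
\]
By \eqref{Xnormal}, along a further subsequence $|X-z|/(\beta+|a-z|)$ converges in distribution to $|p_1\mathcal N+p_2|$, where $|p_1|+|p_2|=1$. The last display shows that this limit is stochastically dominated by $4/5$ times itself. That is impossible for an a.s.\ positive and finite variable, and \eqref{small} is proved.

\smallskip
\noindent{\sc Step 4: conclusion.} Put $w:=\beta/\theta$. Since $\zeta_1\le\theta\xi_1$, \eqref{small} gives $\Lambda(w)\ge c_1q$ eventually, for some $c_1\in(0,1)$. Fix $\varepsilon>0$ with $\varepsilon^2<c_1$. By \eqref{rare}, eventually $\PP\{\xi>\varepsilon w\}\le\PP\{\zeta_1>\varepsilon\beta/2\}=o(q)$. Therefore, eventually,
\[
\Lambda(\varepsilon w)\ge\varepsilon^{-2}\big(\Lambda(w)-\PP\{\xi>\varepsilon w\}\big)>q=\Lambda(y_i).
\]
Hence $y_i>\varepsilon w$ and $\PP\{\xi>y_i\}=o(q)$. This is \eqref{goal}.
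\end{proof}

\section{Proof of Proposition \ref{prop:lln}}\label{sec:lln}

Write $t=\log n$, $j=j_n$ and $\lambda=j/t$.

(a) The formula for $\E\rho_j(n)=V_j(t)$ is Lemma \ref{lem:llt}(c). In view of \eqref{reduction}, applied with $\max(j,t^{1/2})$ in place of $j$, it remains to check that $\E|J_j^{f_n}(t)|=o(V_j(t))$. For $j=1$ this follows from $\Var N(y)=o(y^2)$. For $j\ge2$, \eqref{ratioh} and \eqref{Dint} with $m=1$ and $s=\lambda/2$ give $\E|J_j^{f_n}(t)|\le C\kappa(\lambda/2)V_j(t)$, and $\kappa(\lambda/2)\to0$.

(b) Put
\[
\omega(\theta):=\log(\mu\theta\varphi(\theta))=\log\E e^{-\theta\eta}-\log\frac{1-\E e^{-\theta\xi}}{\mu\theta}.
\]
The moment assumptions and Taylor's formula show that the polynomial $p$ exists and that $p(0)=0$. For a continuous function $\psi$ put
\[
\Psi_\psi(\lambda):=\min_{1/2\le z\le2}\big(z-1-\log z+\psi(\lambda z)\big).
\]
By \eqref{lower}, the minimum in part (a) is attained in $[\lambda/2,2\lambda]$. The substitution $\theta=\lambda z$ therefore gives
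\[
V_j(t)\sim\frac{t^j}{j!\mu^j}\exp\big(j\Psi_\omega(\lambda)\big).
\]
We have $\Psi_\omega(\lambda)-\Psi_p(\lambda)=o(\lambda^{r-1})$ and $j\lambda^{r-1}=O(1)$. So $\Psi_\omega$ may be replaced with $\Psi_p$.

For small $|\lambda|$ the function minimized in $\Psi_p(\lambda)$ is strictly convex on $[1/2,2]$. Its minimizer $z=z(\lambda)$ solves $z=1-\lambda zp'(\lambda z)$ and is analytic near $\lambda=0$, with $z(0)=1$. Thus $\vartheta:=\lambda z$ satisfies $\vartheta=\lambda(1-\vartheta p'(\vartheta))$, and Lagrange's inversion formula yields
\[
\vartheta=\sum_{k\ge1}\frac{\lambda^k}{k}\,[\theta^{k-1}](1-\theta p'(\theta))^k=\lambda-\sum_{k=2}^r(k-1)\gamma_k\lambda^k+O(\lambda^{r+1}).
\]
Since $\Psi_p(0)=0$ and $\Psi_p'(\lambda)=zp'(\vartheta)=(\lambda-\vartheta)/\lambda^2$, integration gives
\[
j\Psi_p(\lambda)=\sum_{k=2}^r\frac{\gamma_kj^k}{t^{k-1}}+O(j\lambda^r).
\]
The error term tends to $0$, and (b) follows from (a). \qed

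\end{document}
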